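# Sharp decay conditions for boundary stabilization of the 2D Euler equations in an infinite strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** We control the two-dimensional Euler equations in an infinite strip through a bounded part of the boundary. Nersisyan's stabilization theorem assumes that the initial vorticity decays like $\exp(-\alpha|x_1|^{2+\beta})$. We show that exponential decay suffices for stabilization to rest by finite-energy solutions, and we give a convergence rate. If a flux at infinity is allowed, as in Nersisyan's construction, we find the exact threshold: decay $o(\log\log|x_1|/|x_1|)$ suffices, and decay $O(\log\log|x_1|/|x_1|)$ does not. We also correct the statement on stabilization to a nonzero uniform flow.

## 1. Results

Let $D=\mathbb R\times(0,\pi)$; other widths reduce to this one by dilation. Let $\Gamma_0$ be a bounded, relatively open subset of $\partial D$ meeting both walls. We study

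$$
\partial_tu+u\cdot\nabla u+\nabla p=0,\quad \operatorname{div}u=0\ \text{ in }D,\qquad u\cdot n=0\ \text{ on }\partial D\setminus\Gamma_0,\qquad u(0)=u_0. \tag{1}
$$

The control is the boundary data of the solution on $\Gamma_0$.

Fix an integer $s\ge3$ and put $m=s-1$. We write $\|\cdot\|_k$ for the $H^k$ norm, $\|\cdot\|_\infty$ for the supremum norm, $e_1=(1,0)$ and $\langle r\rangle=(1+r^2)^{1/2}$. Let $\mathcal H^k=\mathbb Re_1\oplus H^k$, with norm $\|ce_1+v\|_{\mathcal H^k}=|c|+\|v\|_k$.

A datum $u_0\in H^s(D)$ is *admissible* if it is divergence free and tangent to $\partial D\setminus\Gamma_0$. We set $\omega_0=\operatorname{curl}u_0$. As in [6], a *solution* is a distributional solution of (1) with $u$ continuous in time with values in $C_b(\overline D)$, and $\nabla u$ continuous in time with values in $H^{s-1}$.

### Previous results

In bounded domains, exact boundary controllability was proved by Coron [1] in dimension two, by the return method, and by Glass [3] in dimension three. For the strip, the best result I know of is Nersisyan's [6, Theorem 3.1]. It states that if $s\ge4$, $c\in\mathbb R$ and

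$$
\exp(\alpha\langle x_1\rangle^{2+\beta})\,\omega_0\in H^{s-1}\qquad\text{for some }\alpha,\beta>0, \tag{2}
$$

then there is a solution with $\nabla p\in C([0,\infty);H^{s-1})$ and
$$\|u-ce_1\|_\infty+\|\nabla u\|_{s-1}+\|\nabla p\|_{s-1}\to0\qquad(t\to\infty).$$

Two classes of solutions must be distinguished. The condition on $\nabla p$ in this statement forces $u(t)\in L^2$, that is, finite energy. The construction in [6, §4.1], however, uses accelerating uniform flows, for which $\nabla p$ lies only in $\mathcal H^{s-1}$. We treat both classes.

### New results

We measure decay by
$$
a(r)=\sup_{|r'|\ge r}\|\omega_0\|_{H^{s-1}(D\cap\{|x_1-r'|<1\})}.
$$
Condition (2) implies $a(r)=O(e^{-Nr})$ for every $N$.

**Theorem 1 (finite energy).** Let $u_0$ be admissible with $a(r)=O(e^{-16sr})$. Then (1) has a solution with $u\in C([0,\infty);H^s)$, $\nabla p\in C([0,\infty);H^{s-1})$ and
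$$\|u(t)\|_s\le C\langle t\rangle^{-1/2},\qquad \|\nabla p(t)\|_{s-1}\le C\langle t\rangle^{-1}.$$

**Theorem 2 (sharp threshold when a flux at infinity is allowed).**

**(a)** Let $u_0$ be admissible with $a(r)=o(r^{-1}\log\log r)$. Then (1) has a solution with $u\in C([0,\infty);\mathcal H^s)$, $\nabla p\in C([0,\infty);\mathcal H^{s-1})$ and
$$\|u(t)\|_{\mathcal H^s}+\|\nabla p(t)\|_{\mathcal H^{s-1}}\to0 .$$
In particular, $\|u(t)\|_\infty+\|\nabla u(t)\|_{s-1}\to0$.

**(b)** There is an admissible $u_0\in\bigcap_kH^k$, with $a(r)=O(r^{-1}\log\log r)$ for every $s$, such that every solution with $\|u(t)\|_\infty\to0$ satisfies $\sup_t\|\operatorname{curl}u(t)\|_{H^2}=\infty$. This datum satisfies $\langle x_1\rangle^\beta\omega_0\in H^k$ for all $k$ and all $\beta<1$.

**(c)** For every admissible $u_0$, with no decay assumption, there is a solution in the class of (a) with $\|u\|_\infty+\|\nabla u\|_{L^2}+\|\operatorname{curl}u\|_\infty\to0$.

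Thus $\langle x_1\rangle^\beta\omega_0\in H^{s-1}$ guarantees the conclusion of (a) if and only if $\beta\ge1$.

**Theorem 3 (uniform target flows).**

**(a)** Let $c\ne0$. If a solution satisfies $\|u-ce_1\|_\infty+\|\operatorname{curl}u\|_\infty\to0$, then $\omega_0(x)=0$ whenever $cx_1$ is large enough.

**(b)** For every admissible $u_0$, every $c\in\mathbb R$ and every $\varepsilon>0$, there is a solution on some interval $[0,t_1]$, $t_1\le\varepsilon$, with $\|u(t_1)-ce_1\|_s\le\varepsilon$. If $\omega_0$ has bounded support, one can achieve $u(t_1)=ce_1$.

The vorticity $\omega_0=e^{-x_1^4}$ satisfies (2). So Theorem 3(a) shows that the case $c\neq0$ of [6, Theorem 3.1] fails as stated, in either pressure class. Theorem 3(b) is a substitute.

I do not determine the optimal decay in the finite-energy class. It lies between the bounds of Theorem 1 and Theorem 2(b).

Flushing vorticity out of the domain by potential flows is Coron's idea [1]. The enlarged strip, and the use of a through-flow to fetch distant fluid, come from [6]. Section 5 localizes Yudovich's Hölder estimate for the flow [8]. Section 6 adapts the growth mechanism of Kiselev–Šverák [5] and Zlatoš [9].

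## 2. Preliminaries

The letters $C$ and $\nu$ denote positive constants that may change from line to line.

Choose nonzero functions $0\le h_\pm\in C_c^\infty(\mathbb R)$ such that $\operatorname{supp}h_-\times\{0\}$ and $\operatorname{supp}h_+\times\{\pi\}$ lie in $\Gamma_0$. Put
$$\Omega=\{-h_-(x_1)<x_2<\pi+h_+(x_1)\}.$$
A field tangent to $\partial\Omega$ is tangent to $\partial D\setminus\Gamma_0$.

### 2.1. Elliptic and transport estimates

Let $KF=\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi)$, where $\psi$ is the Green potential solving $\Delta\psi=F$ in $\Omega$, $\psi|_{\partial\Omega}=0$.

By the maximum principle, the Green function of $\Omega$ is dominated by that of a wider straight strip. It is therefore bounded by $Ce^{-\nu|x-y|}(1+\log^+|x-y|^{-1})$. Applying the classical $L^q$, Schauder and log-Lipschitz estimates [2, 4, 8] to cut-offs of $\psi$ gives, for $1<q<\infty$,

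$$\|KF\|_{W^{k+1,q}}\le C\|F\|_{W^{k,q}},\qquad \|KF\|_{C^{1,1/2}}\le C\|F\|_{C^{1/2}},\qquad \|KF\|_\infty\le C\|F\|_\infty, \tag{3}$$

$$|KF(x)-KF(x')|\le C\|F\|_\infty\,h\log(e/h),\qquad h=|x-x'|\le1, \tag{4}$$

$$|\nabla^kKF(x)|\le C_ke^{-\nu d}\|F\|_\infty\qquad\text{if }d=\operatorname{dist}(x,\operatorname{supp}F)\ge1. \tag{5}$$

Comparing $\nabla KF$ with difference quotients of step comparable to $h$ gives

$$\|\nabla KF\|_\infty\le C\log(1/h)\|F\|_\infty+Ch^{1/2}\|F\|_{C^{1/2}},\qquad 0<h\le\tfrac12. \tag{6}$$

Consequently, with $C$ independent of $\alpha\in(0,\frac12]$,

$$\|\nabla KF\|_\infty\le C\alpha^{-2}\|F\|_{C^\alpha}. \tag{7}$$

Indeed, extend $F$ to $\mathbb R^2$ and use dyadic mollification to write $F=\sum_{j\ge0}F_j$ with
$$\|F_j\|_\infty+2^{-j/2}\|F_j\|_{C^{1/2}}\le C2^{-j\alpha}\|F\|_{C^\alpha}.$$
Apply (6) to $F_j$ with $h=2^{-j-1}$ and sum. Estimates (3)–(7) also hold for the corresponding operator $K_D$ on $D$.

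We use the standard $H^m$ theory of $\partial_tF+(B+v)\cdot\nabla F=G$ on $\Omega$, $D$ or $\mathbb R^2$. Here $B$ is smooth with bounded derivatives, $v\in H^{m+1}$, and $B+v$ is tangent to the boundary. Solutions are continuous in time with values in $H^m$. The Gagliardo–Nirenberg inequalities give

$$\frac d{dt}\|F\|_m\le C\big(\|\nabla B\|_{C^{m-1}}+\|\nabla v\|_\infty\big)\|F\|_m+C\|v\|_{m+1}\|F\|_\infty+\|G\|_m. \tag{8}$$

Since $m\ge2$, we have $H^m\subset C^{1/2}\cap W^{m-1,q}$ for $2\le q<\infty$.

**Lemma 4 (switching a potential flow on or off).** Let $w_0\in H^m(\Omega)$. Let $z\in\mathcal H^s(D)$ be divergence free, curl free and tangent to $\partial D\setminus\Gamma_0$. For all small $t_0$ and all smooth $\mu:[0,t_0]\to[0,1]$, there is $w\in C([0,t_0];H^m(\Omega))$ with $w(0)=w_0$ such that $u=\mu z+Kw$ satisfies the equations and boundary condition in (1). Moreover,
$$\|w(t)\|_{H^m(|x_1-r|<1)}\le C\|w_0\|_{H^m(|x_1-r|<3)}\qquad(r\in\mathbb R),$$
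with $C$ independent of the data. At times when $\mu=0$, we have $\partial_tw+Kw\cdot\nabla w=0$ in $\Omega$.

*Proof.* Let $E$ denote extension to $\mathbb R^2$ by higher-order reflection and cut-off in the $x_2$ direction. The constant part of $z$ is extended as a constant. Solve
$$\partial_tw+\big(\mu Ez+EK(w|_\Omega)\big)\cdot\nabla w=0,\qquad w(0)=Ew_0,$$
by Picard iteration. By (8), the iterates are bounded in $H^m$ for a time independent of $\mu$. They contract in $L^2$, because $\|EKF\cdot\nabla w\|_{L^2}\le C\|F\|_{L^2}\|\nabla w\|_{L^4}$.

In $D$ we have $\operatorname{curl}u=w$. Hence $\partial_tu+u\cdot\nabla u$ is curl free, and so it is a gradient. For small $t_0$, particles move by less than $1$. The local bound follows by cutting off the datum in $x_1$ and applying (8) to the linear transport equation. ∎

### 2.2. Two steady flows

Let $f:\Omega\to D$ be a conformal map preserving the two ends. By the Kellogg–Warschawski theorem [7], $f$ is smooth on $\overline\Omega$ and $f'\ne0$ there.

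In each straight end, $\operatorname{Im}f-x_2$ is bounded, harmonic and zero on the walls. Its sine series shows that $f'-1$ and all its derivatives are $O(e^{-|x_1|})$. Thus $|f'|\asymp1$ and $\operatorname{Re}f=x_1+O(1)$.

**Lemma 5.** There are smooth divergence-free fields $b_1,b_2$ on $\overline\Omega$, tangent to $\partial\Omega$ and curl free in $D$, such that $b_1$, $b_2-e_1$ and all their derivatives are $O(e^{-|x_1|})$. Their flows $S^1_t,S^2_t$ have the following properties.

1. Every orbit of $S^1$ contains a point outside $\overline D$.
2. There is $L_0$ such that, for each $x$, some $t$ with $|t|\le Ce^{|x_1|}$ satisfies $|(S^1_tx)_1|\le L_0$.
3. $|\nabla^kS^1_t|\le C_k\langle t\rangle^{5k-3}$ for $k\ge1$.
4. $|\nabla^kS^2_t|\le C_k$ for $k\ge1$, $\ (S^2_tx)_1=x_1+t+O(1)$, and $\frac d{dt}\operatorname{Re}f(S^2_tx)\ge\nu$.

*Proof.* Put $b_2=\nabla\operatorname{Re}f$. Along its orbits, $\operatorname{Re}f$ increases at the rate $|f'|^2\asymp1$. Hence $b_2-e_1$ and its derivatives are integrable in time along orbits, uniformly in the orbit. The variational equations then give (4) of the lemma.

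Fix $x^*\in\Omega\setminus\overline D$. Add a real constant to $f$ so that $\zeta_0=e^{f(x^*)}$ has modulus $1$. The function
$$g=\frac{e^f-\zeta_0}{e^f-\overline{\zeta_0}}$$
maps $\Omega$ conformally onto the unit disc, with $g(x^*)=0$. We have $|g'|\asymp e^{-|x_1|}$, and the higher derivatives of $g$ are $O(e^{-|x_1|})$.

Put $b=\nabla^\perp\log|g|$ and $b_1=\chi(|g|)\,b$. Here $\chi:[0,1]\to[0,1]$ is smooth, vanishes near $0$ and equals $1$ on $[r_0,1]$. The number $r_0$ is so small that $\{|g|\le r_0\}$ misses $\overline D$.

*Property 1.* An orbit in $\Omega$ meeting $\overline D$ is a level curve of $|g|$. It surrounds $x^*$, so it is not contained in the convex set $\overline D$. An orbit in $\partial\Omega$ is a whole boundary component, since $b_1\neq0$ there. It also leaves $\overline D$.

*Property 2.* The set $\{|g|\le r_0\}$ is bounded, so assume $|g(x)|>r_0$. Use the coordinate $\zeta=e^{\pm f}$, with the sign for which $|\zeta(x)|\le1$. In this coordinate the orbit is a real half-line or a circle surrounding $\zeta_0^{\pm1}$, and it meets $\{|\zeta|=1\}$. In one of the two time directions, $|\zeta|$ increases monotonically to $1$.

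On this arc $|\dot\zeta|\asymp|\zeta|^2$. The part of the arc in $\{r/2\le|\zeta|\le r\}$ has length at most $2\pi r$, so it is traversed in time at most $C/r$. Summing dyadically gives the bound $C/|\zeta(x)|\le Ce^{|x_1|}$.

*Property 3.* On any set $\{|g|\ge r_1\}$ with $r_1>0$ we have $|\nabla b|\le C|b|\le C'$. Along an orbit of $b$ in this set, the speed $\beta(t)=|b|$ satisfies $|(1/\beta)'|\le C$. Hence
$$\beta(t)/\beta(t')\le C\langle t-t'\rangle .$$

Write a solution of the linearized equation as $\eta=\eta_1b+\eta_2N$, where $N=b^\perp/\beta^2$. The coefficient $\eta_2$ is constant, because the flow preserves $\log|g|$. Since $b$ itself solves the linearized equation,
$$\dot\eta_1b=\eta_2\big((\nabla b)N-\dot N\big),\qquad\text{so}\qquad|\dot\eta_1|\le C|\eta_2|/\beta .$$
If $|\eta(0)|=1$, it follows that
$$|\eta(t)|\le\frac{\beta(t)}{\beta(0)}+\frac{\beta(0)}{\beta(t)}+C\beta(0)\Big|\int_0^t\frac{\beta(t)}{\beta(t')}\,dt'\Big|\le C\langle t\rangle^2 .$$

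The point $S^1_tx$ is obtained by following $b$ for the time $t\chi(|g(x)|)$. This adds $O(|t|)$ to the derivative, and the case $k=1$ follows.

For $k\ge2$, the source in the variational equation for $\nabla^kS^1_t$ is bounded by products of $j\ge2$ lower derivatives of total order $k$. Variation of constants and induction give the exponent $3+(5k-3j)\le5k-3$. ∎

## 3. The control scheme

**Preparing the datum.** Apply Lemma 4 with initial vorticity $E\omega_0|_\Omega$ and $z=u_0-K(E\omega_0|_\Omega)$. Take $\mu(0)=1$ and $\mu=0$ near $t_0$. After this short step the velocity is $Kw_0$ for some $w_0\in H^m(\Omega)$. The local bound in Lemma 4 shows that $w_0$ satisfies the same decay or support hypothesis as $\omega_0$.

We restart time at this point. In Sections 4 and 5, $a(r)$ refers to $w_0$ on $\Omega$.

**A flushing loop.** Put $L=L_0+\|b_1\|_\infty+\|b_2\|_\infty+1$. By property 1 of Lemma 5 and compactness, there are $\phi\in C_c^\infty(0,\frac12)$ and $0\le\gamma\in C_c^\infty(\mathbb R^2\setminus\overline D)$ such that

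$$\int_0^{1/2}\gamma(S^1_{\phi(\tau)}x)\,d\tau\ge2\qquad\text{for all }x\in\overline\Omega\text{ with }|x_1|\le L. \tag{9}$$

To obtain them, first take the range of $\phi$ and the set $\{\gamma>0\}$ large enough that every such integral is positive. Then multiply $\gamma$ by a constant. We extend $\phi$ with period $1$.

**The sweeps.** Let $\xi(0)=0$, and let $\xi(n)$ move by unit steps through the turning points $1,-2,4,-8,\dots$ It reaches $(-2)^j$ at time $n_j=3\cdot2^j-2$. We call an interval between turning times a *sweep*. Interpolate $\xi$ smoothly, keeping it constant on $[n,n+\frac12]$ and using a fixed monotone profile on $[n+\frac12,n+1]$.

For $T\ge5$, the last sweep completed by time $T-1$ shows that

$$\text{every integer }k\text{ with }|k|\le T/12\text{ equals }\xi(n)\text{ for some integer }n\in[T/12,\,T-1]. \tag{10}$$

For $i\in\{1,2\}$, define a reference field and its flow by
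$$B(\tau,x)=\phi'(\tau)b_1(x)+\xi'(\tau)b_i(x),\qquad \Phi_\tau=S^1_{\phi(\tau)}\circ S^i_{\xi(\tau)}.$$
We take $i=1$ for Theorem 1 and $i=2$ for Theorem 2.

**The nonlinear system.** Fix a smooth $\sigma:\mathbb R\to[0,1]$, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Let $\lambda(\tau)>0$ be smooth and nondecreasing, with bounded derivative. In $\Omega$ we solve

$$
\begin{gathered}
\partial_\tau w+U\cdot\nabla w=0,\qquad \partial_\tau\theta+U\cdot\nabla\theta=\gamma,\qquad (w,\theta)|_{\tau=0}=(w_0,0),\\
U=B+\lambda K\omega,\qquad \omega=w\,\sigma(\theta).
\end{gathered}\tag{11}
$$

The variable $\theta$ increases only while a particle is outside $\overline D$. Once it reaches $1$, that particle carries no vorticity.

System (11) has a unique global solution in $C([0,\infty);H^m\times H^m)$. Local existence and uniqueness follow as in Lemma 4. On bounded time intervals, $w$ and $\theta$ are bounded. With $\mathcal E=2+\|w\|_m+\|\theta\|_m$, the Moser inequalities and (6) therefore give $\|\omega\|_m\le C\mathcal E$ and $\|\nabla K\omega\|_\infty\le C\log\mathcal E$. By (8), $\mathcal E'\le C\mathcal E\log\mathcal E$, which excludes blow-up.

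Define physical time and velocity by
$$t=\int_0^\tau\lambda(\tau')\,d\tau',\qquad u=\lambda^{-1}B+K\omega .$$
Then
$$\partial_t\omega+u\cdot\nabla\omega=\lambda^{-1}\gamma\,w\,\sigma'(\theta).$$
In $D$ the right side vanishes and $\operatorname{curl}u=\omega$. Hence $u|_D$ solves the Euler equations with the required boundary condition. Since $B=0$ near $\tau=0$ and $\sigma'(0)=0$, both $u$ and $\partial_tu$ join the preparatory step continuously.

Put $\mathcal N=\lambda^{-1}+\|w\sigma(\theta)\|_m+\|w\sigma'(\theta)\|_m$. From (3) and the identity
$$-\nabla p=\lambda^{-1}\partial_\tau(\lambda^{-1}B)+K\partial_t\omega+u\cdot\nabla u$$
we obtain

$$\|u\|_{\mathcal H^s}\le C\mathcal N,\qquad\|\nabla p\|_{\mathcal H^{s-1}}\le C\mathcal N^2, \tag{12}$$

together with continuity in time in these spaces. If $i=1$, then $u\in H^s$ and $\nabla p\in H^{s-1}$.

**The moving frame.** Set
$$\tilde w=w\circ\Phi_\tau,\qquad\Theta=\theta\circ\Phi_\tau,\qquad W=\tilde w\,\sigma(\Theta),\qquad W_1=\tilde w\,\sigma'(\Theta).$$
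Then

$$\partial_\tau\tilde w+V\cdot\nabla\tilde w=0,\qquad\partial_\tau\Theta+V\cdot\nabla\Theta=\gamma\circ\Phi_\tau,\qquad V=\lambda\,\mathcal K_\tau W, \tag{13}$$

where $\mathcal K_\tau F=(\nabla\Phi_\tau)^{-1}\,[K(F\circ\Phi_\tau^{-1})]\circ\Phi_\tau$.

Since $\Phi_\tau$ preserves area, $V=\lambda\nabla^\perp(\psi\circ\Phi_\tau)$, where $K\omega=\nabla^\perp\psi$. So the flow $X_\tau$ of $V$ preserves area. The flow of $U$ is $Y_\tau=\Phi_\tau\circ X_\tau$.

By (9) and Gronwall's inequality, there is $\delta_*>0$ with the following property.

**Erasure rule.** Let $n$ be an integer. If $|(Y_ny)_1|\le L$, and $\|\lambda K\omega\|_\infty\le\delta_*$ on $[n,n+\frac12]$, then $\Theta(\tau,X_\tau y)\ge1$ for all $\tau\ge n+\frac12$. In particular, $W$ and $W_1$ vanish at these points.

Below we choose a small $\delta_0$ and then a smaller $\delta$. The constants in the continuity arguments do not depend on $\delta$ or $T$.

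## 4. Proof of Theorem 1

Take $i=1$ and $\lambda=\delta(1+\tau)$. Then $\Phi_\tau=S^1_{\phi(\tau)+\xi(\tau)}$, so Lemma 5 gives

$$|\nabla\Phi_\tau^{\pm1}|\le C\langle\tau\rangle^2,\qquad\|F\circ\Phi_\tau^{\pm1}\|_k\le C\langle\tau\rangle^{5k}\|F\|_k. \tag{14}$$

Suppose that

$$\|V(\tau)\|_{m+1}\le\delta_0\langle\tau\rangle^{-3}\qquad\text{on }[0,T]. \tag{15}$$

For small $\delta_0$, this implies $\|\lambda K\omega\|_\infty\le C\delta_0\le\delta_*$ on $[0,T]$.

Let $T$ be large, and let $x=X_Ty$ satisfy $|x_1|\le\log T-C_1$, where $C_1$ is a large constant. By property 2 of Lemma 5, there is an integer $k$ with $|k|\le T/12$ and $|(S^1_kx)_1|\le L-1$. By (10), $k=\xi(n)$ for some $n\in[T/12,T-1]$. Then
$$|Y_ny-S^1_kx|\le CT^2|X_ny-X_Ty|\le CT^2\int_{T/12}^T\delta_0\tau^{-3}d\tau\le C\delta_0\le1 .$$
By the erasure rule, $W(T)$ and $W_1(T)$ vanish for $|x_1|\le\log T-C_1$.

By (15), $X$ moves points a bounded distance, and transport by $V$ is uniformly bounded on $H^m$. Cutting off $w_0$ therefore gives
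$$\|\tilde w(T)\|_{H^m(|x_1|>r)}\le C\|w_0\|_{H^m(|x_1|>r-C)}\le Ce^{-16sr}.$$

We have $\|\Theta(T)\|_\infty\le CT$. By (8) and (14), $\|\Theta(T)\|_m\le C\langle T\rangle^{5m+1}$. The Moser inequality yields
$$\|\sigma(\Theta)-1\|_m+\|\sigma'(\Theta)\|_m\le C(1+\|\Theta\|_\infty)^{m-1}\|\Theta\|_m\le C\langle T\rangle^{6m}.$$

Since $H^m$ is an algebra,
$$\|W(T)\|_m+\|W_1(T)\|_m\le C\langle T\rangle^{6m-16s}.$$
For bounded $T$ this holds without using erasure. By (14) and $s=m+1$,
$$\|w\sigma(\theta)\|_m+\|w\sigma'(\theta)\|_m\le C\langle T\rangle^{11m-16s}=C\langle T\rangle^{-5m-16}.$$
Therefore
$$\|V(T)\|_{m+1}\le C\lambda(T)\langle T\rangle^{5(m+2)}\|\omega(T)\|_m\le C\delta\langle T\rangle^{-5}.$$

For small $\delta$ this strictly improves (15), which also holds at $\tau=0$. By continuity, (15) holds for all time. Hence $\mathcal N\le C\langle\tau\rangle^{-1}$. Since $t\asymp\tau^2$ for large $\tau$, (12) proves the theorem. ∎

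## 5. Proof of Theorem 2(a) and (c)

Take $i=2$. All derivatives of $\Phi_\tau^{\pm1}$ are now bounded uniformly in $\tau$. Hence $\mathcal K_\tau$ satisfies (3), (4) and (7) uniformly in $\tau$, and it satisfies (5) for $d\ge C$.

Put $\ell(\tau)=\log\log(16+\tau)$. In case (a), the function
$$\eta(T)=\sup_{\tau\ge T}\frac{\langle\tau\rangle\,a(\tau/400)}{\ell(\tau)}$$
decreases to $0$. Choose a smooth, positive, nondecreasing $\lambda_0\le\min(\ell,1/\eta)$ that tends to infinity and has bounded derivative. Put $\lambda=\delta\lambda_0$. Then

$$\lambda\le\delta\ell,\qquad\lambda(\tau)\,a(\tau/400)\le\delta\,\ell(\tau)/\langle\tau\rangle. \tag{16}$$

In case (c) we still have $a(r)\to0$. We choose $\lambda\to\infty$ in the same way, but require only $\lambda\le\delta\ell$ and $\lambda(\tau)a(\tau/400)\le\delta$.

### Step 1. The erased region grows linearly

Suppose that

$$\|V\|_\infty\le\delta_0\qquad\text{on }[0,T], \tag{17}$$

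where $\delta_0\le(400(2m+5))^{-1}$ is small. Then $\|\lambda K\omega\|_\infty\le C\delta_0\le\delta_*$. By Gronwall's inequality,

$$|Y_{n+1}y-S^2_{\xi(n+1)-\xi(n)}Y_ny|\le C\delta_0\le1\qquad(n+1\le T). \tag{18}$$

In particular, $|Y_{n+1}y-Y_ny|\le L$.

Let $|y_1|\le T/50$. Then $|(X_ny)_1|\le T/25$, and $(Y_ny)_1=(X_ny)_1+\xi(n)+O(1)$. If $T$ exceeds a fixed $T_1$, then (10) shows that $(Y_ny)_1$ takes both signs for $n\le T-1$. So $|(Y_ny)_1|\le L$ for some such $n$. The erasure rule gives

$$W(T,X_Ty)=W_1(T,X_Ty)=0\qquad\text{for }|y_1|\le T/50,\ T\ge T_1. \tag{19}$$

Hence $\|V(T)\|_\infty\le C\lambda(T)a(T/50)\le C\delta$ for $T\ge T_1$. For $T\le T_1$, the bound $C\delta$ follows from $\lambda\le\delta\ell$. For small $\delta$, continuity now shows that (17) holds for all $T$.

By (19), $\omega\to0$ in $L^2\cap L^\infty$. Together with (3) and $\lambda\to\infty$, this proves (c).

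We record one more consequence. By (18) and property 4 of Lemma 5, for small $\delta_0$ the sequence $\operatorname{Re}f(Y_ny)$ is monotone during each sweep, with steps bounded away from zero. Since $U$ is bounded, a particle spends a bounded time in $\operatorname{supp}\gamma$ during each sweep. There are $O(\log T)$ sweeps before time $T$, so

$$\big|\{\tau\le T:\ Y_\tau y\in\operatorname{supp}\gamma\}\big|\le C\log T\qquad(T\ge2). \tag{20}$$

This set is empty if $|y_1|\ge CT$.

### Step 2. A Lipschitz bound in the far region

We continue with (a). Fix a large $T$. All estimates below are uniform in $\tau\in[0,T]$, and $o(1)$ refers to $T\to\infty$. Put
$$Z_j=\{x\in\overline\Omega:\ |x_1|\ge T/400+2j\delta_0T\},\qquad \bar a=a(T/400),\qquad A=\delta\ell(T)/T.$$
By (16), $\lambda(\tau)\bar a\le A$. We use two localization facts.

* By (17), a trajectory of $V$ that meets $Z_{j+1}$ during $[0,T]$ stays in $Z_j$ throughout $[0,T]$.
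* Let $\chi_j(x_1)$ be a cut-off with bounded derivatives, vanishing outside $Z_j$ and equal to $1$ at distance at least $1$ from $\overline\Omega\setminus Z_j$. By (5) and $|W|\le\|w_0\|_\infty$, the difference $V-\lambda\mathcal K_\tau(\chi_jW)$ is $O(e^{-\nu T})$ in every $W^{k,q}(Z_{j+1})$, $2\le q\le\infty$.

Thus (3), (4) and (7) control $V$ on $Z_{j+1}$ in terms of $W$ on $Z_j$, up to exponentially small errors.

On $Z_1$ we have $|\tilde w|\le C\bar a$. By (4),
$$|V(x)-V(x')|\le CA\,h\log(e/h)\qquad\text{for }x,x'\in Z_2,\ h=|x-x'|\le1 .$$
Choose $\delta$ so that $C\delta\le1/16$ for this constant $C$. For large $T$,
$$e^{-CAT}\ge\alpha:=(\log T)^{-1/8}.$$

Take $x,x'\in Z_3$ at distance $h$, with $3h^\alpha<1$. Follow their trajectories backward from time $\tau$. As long as their distance $\rho$ is at most $1$, it satisfies $|\frac d{d\tau}\log\log(e/\rho)|\le CA$. Hence $\rho\le3h^\alpha$ all the way back to time $0$.

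The embedding $H^m\subset C^{1/2}$ and (20) now give
$$|\tilde w(x)-\tilde w(x')|\le C\bar a\,h^{\alpha/2},\qquad|\Theta(x)-\Theta(x')|\le Ch^\alpha\log T .$$
Since $\min(1,z)\le z^\alpha$ and $(\log T)^\alpha\le C$,
$$|W(x)-W(x')|\le C\bar a\min(1,h^{\alpha/2}\log T)\le C\bar a\,h^{\alpha^2/2}.$$
If $3h^\alpha\ge1$, the final bound follows directly from $|W|\le C\bar a$.

So $\|W\|_{C^{\alpha^2/2}(Z_3)}\le C\bar a$. By (7), $\|\nabla V\|_{L^\infty(Z_4)}\le CA\alpha^{-4}$. Therefore

$$\int_0^T\|\nabla V\|_{L^\infty(Z_4)}\,d\tau\le C\ell(T)(\log T)^{1/2}=o(\log T). \tag{21}$$

### Step 3. Higher derivatives

Let $F$ denote either $T\tilde w$ or $\Theta$. We claim that, for $0\le k\le m$,

$$\|\nabla^kF\|_{L^q(Z_{2k+5})}\le T^{1/q+o(1)}. \tag{22}$$

Here $2\le q\le\infty$ if $k=0$, $\ 2\le q<\infty$ if $0<k<m$, and $q=2$ if $k=m$.

For these pairs $(k,q)$, local Sobolev embeddings and the hypothesis on $a$ give

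$$T\|\nabla^kw_0\|_{L^q(Z_0)}\le T^{1/q+o(1)}. \tag{23}$$

The case $k=0$ of (22) follows from (23), area preservation and (20).

Let $k\ge1$, and assume (22) up to order $k-1$. Leibniz's rule, the chain rule and Hölder's inequality give
$$\|TW\|_{W^{k-1,q}(Z_{2k+3})}\le T^{1/q+o(1)}\qquad(2\le q<\infty).$$
By (3), localization and $\lambda\le\ell(T)$,

$$\|V\|_{W^{k,q}(Z_{2k+4})}\le T^{-1+1/q+o(1)}\qquad(2\le q<\infty). \tag{24}$$

Differentiating (13), we find
$$|(\partial_\tau+V\cdot\nabla)\nabla^kF|\le C|\nabla V||\nabla^kF|+C\sum_{j=2}^k|\nabla^jV|\,|\nabla^{k+1-j}F|+C\,\mathbf 1_{\operatorname{supp}\gamma}\circ\Phi_\tau .$$

Since $V$ is Lipschitz, we may integrate this along almost every trajectory ending in $Z_{2k+5}$. These trajectories stay in $Z_{2k+4}$, so by (21) the Gronwall factor is $T^{o(1)}$. Take $L^q$ norms, using that $X$ preserves area. There are three contributions.

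* The initial datum contributes $T^{1/q+o(1)}$, by (23).
* Each term of the sum contributes at most $T\cdot T^{-1+1/(2q)+o(1)}\cdot T^{1/(2q)+o(1)}$. This uses (24) and the induction hypothesis, both with exponent $2q$.
* By (20), the time integral of the last term is at most $C\log T$, and it vanishes outside a set of area $CT$.

Each contribution is at most $T^{1/q+o(1)}$. This proves (22).

By (17) and (19), $W(T)$ and $W_1(T)$ vanish for $|x_1|\le T/100$. By the choice of $\delta_0$, the set $Z_{2m+5}$ contains $\{|x_1|\ge3T/400\}$. Apply Leibniz's rule and (22) once more. In a term containing a derivative of order $m$, all other factors are undifferentiated and are bounded in $L^\infty$. We obtain
$$\|W(T)\|_m+\|W_1(T)\|_m\le T^{-1/2+o(1)}.$$
Hence $\mathcal N\to0$, and (12) proves (a). ∎

## 6. Proof of Theorem 2(b)

### 6.1. Double exponential growth in the strip

We use the following result of Zlatoš [9, Lemma 2.1], a version of the key lemma of [5].

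*Let $\varpi\in L^1\cap L^\infty(\mathbb R\times\mathbb R_+)$ be odd in $x_1$. Let $v$ be the half-plane Biot–Savart velocity with $\operatorname{curl}v=-\varpi$. Then, for $x_1,x_2>0$ and $j=1,2$,*
$$\Big|(-1)^j\frac{v_j(x)}{x_j}-\frac4\pi\int_{y_1,y_2>0,\ |y|>|x|}\frac{y_1y_2}{|y|^4}\varpi(y)\,dy\Big|\le C\|\varpi\|_\infty\Big(1+\log\frac{x_1+x_2}{x_j}\Big).$$

The next lemma is a variant of [9, Theorem 1.3]. We prove it in the form we need, using the shrinking-region argument of [5, 9].

**Lemma 6.** There is a smooth Euler solution $v^*=K_D\omega^*$ in $D$, tangent to all of $\partial D$, with $\omega^*(0)\in C_c^\infty(\overline D)$, $\|\omega^*\|_\infty=1$ and
$$\|\omega^*(t)\|_{C^{1/2}}\ge\exp\big(\tfrac12e^{t/\pi}\big)\qquad(t\ge0).$$

*Proof.* Global existence and uniqueness follow as for (11). Write $v=v^*$ and $\varpi=-\omega^*$. Take $\varpi(0)$ odd in $x_1$, with $0\le\varpi(0)\le1$ for $x_1>0$. These properties persist in time. Put
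$$\Lambda(t,r)=\frac4\pi\int_{y_1,y_2>0,\ r<|y|<1}\frac{y_1y_2}{|y|^4}\varpi(t,y)\,dy\ \ge0 .$$

Compare $v$ with the half-plane velocity generated by $\varpi\mathbf 1_{|y|<1}$. The difference of their stream functions extends to a bounded harmonic function in the unit disc, odd in each variable. So the $j$-th components of the velocities differ by $O(x_j)$ for $|x|\le\frac12$.

Also, $|\Lambda(|x|)-\Lambda(x_1)|\le C$ when $0\le x_2\le2x_1$. The quoted result therefore gives an absolute constant $C_0$ such that, for $0<x_1\le\frac15$,

$$\Big|\frac{v_1}{x_1}+\Lambda(x_1)\Big|<C_0\ \text{ if }0\le x_2\le2x_1,\qquad\Big|\frac{v_2}{x_2}-\Lambda(x_1)\Big|<C_0\ \text{ if }x_1\le x_2\le2x_1. \tag{25}$$

Put $\vartheta=\frac12e^{-\pi C_0}$ and $C_1=1+C_0+3C_0/\vartheta$. Define $r_\pm(t)>0$ by
$$\frac{\dot r_-}{r_-}=-\Lambda(t,r_-)+C_0,\qquad\frac{\dot r_+}{r_+}=-\Lambda(t,r_+)-\frac{3C_0}\vartheta,$$
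with $r_+(0)=\frac15$ and $\log(r_+/r_-)(0)=\pi C_1+1$. These equations have global solutions, because $\Lambda$ is uniformly Lipschitz in $\log r$. Let
$$P(t)=\{r_-\le x_1\le r_+,\quad 0\le x_2\le\min(2x_1,\ x_1+\vartheta r_+)\},$$
and choose $\varpi(0)=1$ on $P(0)$.

Suppose that $r_-<r_+$ and $\varpi=1$ on $P$ up to some time. For $r_-\le r\le r_+$, the sector $\{2r<|y|<r_+,\ 0<y_2<y_1\}$ lies in $P$. Thus

$$\Lambda(r)\ge\Lambda(r_+)+\frac1\pi\log\frac{r_+}{2r}. \tag{26}$$

Hence $\rho=\log(r_+/r_-)$ satisfies $\dot\rho\ge\rho/\pi-C_1$, and so $\rho\ge e^{t/\pi}$.

The bottom of $P$ lies on the wall. On each other side, the fluid moves strictly outward relative to that side:

* On $x_1=r_-$, (25) gives $v_1<\dot r_-$. On $x_1=r_+$, it gives $v_1>\dot r_+$.
* On $x_2=2x_1$ we have $x_1\le\vartheta r_+$. So $\Lambda(x_1)\ge C_0$ by (26), and $v_1<0<v_2$ by (25).
* On $x_2=x_1+\vartheta r_+$, (25) gives $v_2-v_1>-C_0(x_1+x_2)\ge-3C_0r_+\ge\vartheta\dot r_+$.

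These strict inequalities persist for a short further time, during which no fluid enters $P$. By continuity, $\varpi=1$ on $P(t)$ and $\rho\ge e^{t/\pi}$ for all $t$.

Finally, $\varpi(t,r_-,0)=1$, $\varpi(t,0,0)=0$ and $r_-\le\exp(-e^{t/\pi})$. This gives the lower bound. ∎

### 6.2. The counterexample

The datum consists of small, distant copies of $\omega^*(0)$. Each copy develops large derivatives before the control can reach it.

For large $M$, let $t_M$ be the first time at which $\|\omega^*\|_{C^{1/2}}=M$. By Lemma 6, $1\le t_M\le C\log\log M$. Put
$$\epsilon=M^{-1/2},\qquad R=t_M/\epsilon\ \ge M^{1/2}.$$
Then $\epsilon\le CR^{-1}\log\log R$. By (6) and (8),

$$\int_0^{t_M}\|\nabla v^*\|_\infty\,dt\le Ct_M\log M=o(R),\qquad\|v^*(t_M)\|_3\le e^{o(R)}. \tag{27}$$

Choose $M_n\to\infty$ so that the corresponding values satisfy $R_{n+1}\ge4R_n$. Set
$$\omega_0=\sum_n\epsilon_n\,\omega^*(0,\cdot-R_ne_1),\qquad u_0=K_D\omega_0 .$$
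This datum is admissible and has the regularity and decay stated in Theorem 2(b).

Suppose that a solution satisfies $\|u(t)\|_\infty\to0$, and that $\omega=\operatorname{curl}u$ is bounded in $H^2$. Fix a large $n$, drop the index, and consider times $0\le t\le R$.

During this time particles move by at most $\int_0^R\|u\|_\infty\,dt=o(R)$. Let $\Pi=\{x\in\overline D:|x_1-R|\le R/2\}$. Trajectories meeting $\Pi$ stay far from $\Gamma_0$, and none of them starts in another copy. Hence $\omega^\sharp=\mathbf 1_\Pi\,\omega$ is the $n$-th copy transported by $u$, and it is supported in $|x_1-R|\le R/4$.

In $\Pi$, the field $u-K_D\omega^\sharp$ is uniformly bounded, divergence free, curl free and tangent to the walls. Its stream function is harmonic and constant on each wall. Subtracting an affine function of $x_2$ and expanding in a sine series gives
$$u=K_D\omega^\sharp+c(t)e_1+z,\qquad|z|\le Ce^{-R/4}\quad\text{for }|x_1-R|\le R/4,$$
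with $c$ continuous.

Translate horizontally by $R+\int_0^tc$. Denote the translates of $\omega^\sharp$ and $z$ by $\hat\omega$ and $\hat z$, and put $v=K_D\hat\omega$. Then
$$\partial_t\hat\omega+v\cdot\nabla\hat\omega=-\operatorname{div}(\hat\omega\hat z),\qquad\hat\omega(0)=\epsilon\,\omega^*(0).$$

The exact Euler solution with the same datum is $v^\epsilon(t)=\epsilon v^*(\epsilon t)$. Test the difference of the two vorticity equations with the difference of the stream functions, which vanishes on $\partial D$. This gives
$$\frac d{dt}\|v-v^\epsilon\|_{L^2}\le\|\nabla v^\epsilon\|_\infty\|v-v^\epsilon\|_{L^2}+Ce^{-R/4}.$$

By (27) and the assumed $H^2$ bound, at time $t=R$ we have
$$\|v-v^\epsilon\|_{L^2}\le e^{-R/4+o(R)},\qquad\|v-v^\epsilon\|_3\le e^{o(R)}.$$
By interpolation, $(v-v^\epsilon)(R)\to0$ in $H^{5/2}\subset C^{1,1/2}$ as $n\to\infty$. Therefore
$$\|\hat\omega(R)\|_{C^{1/2}}\ge\epsilon M-o(1)=M^{1/2}-o(1)\to\infty .$$
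This contradicts the $H^2$ bound. ∎

## 7. Proof of Theorem 3

**(a)** By reflection, assume $c>0$. There is $t_0$ such that $u_1>0$ everywhere for $t\ge t_0$. Consider a particle starting at a point $x$ with
$$x_1>\sup_{y\in\Gamma_0}y_1+\int_0^{t_0}\|u\|_\infty\,dt .$$
It never meets $\overline{\Gamma_0}$, so it stays in $\overline D$ and keeps its vorticity. Hence $|\omega_0(x)|\le\|\operatorname{curl}u(t)\|_\infty\to0$.

**(b)** Perform the preparatory step of Section 3 in time at most $\varepsilon/3$. Then use (11) with $i=2$ and a small constant $\lambda$. Replace $\xi$ by the three sweeps $0\to R\to-R\to0$, where $R$ is a large integer. These end at $\tau=4R$, and $\Phi_{4R}$ is the identity.

Put $\Theta^0(\tau)=\int_0^\tau\gamma\circ\Phi_{\tau'}\,d\tau'$. There are only three sweeps, so the argument for (20) bounds every spatial derivative of $\Theta^0$ independently of $R$.

For fixed $R$, the a priori estimates for (11) on $[0,4R]$ are uniform in $\lambda\le1$. Hence $\|V\|_{m+1}\le C_R\lambda$. The difference $\Theta-\Theta^0$ is transported by $V$ with source $-V\cdot\nabla\Theta^0$, so it tends to $0$ in $H^m$ as $\lambda\to0$.

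For small $\lambda$, the sign-change argument of Section 5, Step 1, gives $\Theta(4R,x)\ge1$ for $|x_1|\le R-C$. Cutting off $w_0$ as in Section 4, we obtain
$$\|\omega(4R)\|_m\le C\|w_0\|_{H^m(|x_1|>R-C)},$$
with $C$ independent of $R$. The right side tends to $0$ as $R\to\infty$. It vanishes for large $R$ if $\omega_0$ has bounded support.

Fix a sufficiently large $R$, and then take $\lambda$ small. The physical duration $4R\lambda$ is then at most $\varepsilon/3$. At the end of this phase, $B$, $\partial_\tau B$ and $\gamma\sigma'(\theta)$ all vanish.

Finally, apply Lemma 4 for a time at most $\varepsilon/3$, with $z=ce_1$ and with $\mu$ equal to $0$ near the start and $1$ near the end. The final velocity is $ce_1+Kw$, and $\|Kw\|_s\le C\|\omega(4R)\|_m$. Both assertions follow. ∎
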